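\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem*{claim}{Claim}

\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\e{\varepsilon}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\cE{{\mathcal E}}

\begin{document}
\title{The sharp threshold for rainbow powers of a Hamilton cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the sharp threshold for a rainbow $k$th power of a Hamilton cycle in a randomly edge colored $G_{n,p}$, for every fixed $k\ge2$ and every number $q\ge kn$ of colors. With exactly $kn$ colors the threshold is $e(e/n)^{1/k}+n^{-1+o(1)}$. The proof extends to powers of tight cycles in hypergraphs. It also shows that the uncolored threshold for the square of a Hamilton cycle is $\sqrt{e/n}+n^{-1+o(1)}$.
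\end{abstract}

\section{Introduction}
The threshold for $G_{n,p}$ to contain the $k$th power of a Hamilton cycle has order $n^{-1/k}$. For $k\ge3$ this follows from a theorem of Riordan \cite{R}. For $k=2$ it was proved by Kahn, Narayanan and Park \cite{KNP}, using the fragmentation method of \cite{ALWZ,FKNP}. Zhukovskii \cite{Z} then showed that $(e/n)^{1/k}$ is a sharp threshold for all $k\ge2$. Makai, Pasch, Petrova and Schiller \cite{MPPS} obtained this independently for $k\ge4$. In this paper we solve the corresponding rainbow problem.

\paragraph{Some notation} For a finite set $V$, the random set $V_p$ contains each element independently with probability $p$. We write $(a)_b=a(a-1)\cdots(a-b+1)$. A hypergraph $\cH$ on $V$, with repeated edges allowed, is {\em $h$-bounded} if its edges have size at most $h$. It is {\em $\kappa$-spread} if every $S\subseteq V$ lies in at most $\kappa^{-|S|}|\cH|$ edges. We will use the theorem of Frankston, Kahn, Narayanan and Park.

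\begin{theorem}[\cite{FKNP}]\label{spread}
There is an absolute constant $K_0$ such that if $\cH$ is $h$-bounded and $\kappa$-spread and $p\ge K_0\kappa^{-1}\log h$, then $V_p$ contains an edge of $\cH$ with probability $1-o(1)$ as $h\to\infty$.
\end{theorem}

Let $G_{n,p,q}$ be $G_{n,p}$ with its edges colored independently and uniformly from $[q]$. A subgraph is {\em rainbow} if no two of its edges have the same color, so a rainbow $k$th power of a Hamilton cycle requires $q\ge kn$. Following work of Bell, Frieze and Marbach \cite{BFM}, Bell and Frieze \cite{BF} proved a theorem on spread hypergraphs which shows that the rainbow threshold has order $n^{-1/k}$ when $q\ge(1+\e_1)kn$. They asked whether $\e_1$ can be removed, and whether their constant probability of failure can be made $o(1)$. Han and Yuan answered the first question.

\begin{theorem}[\cite{HY}]
For $k\ge2$ and $\delta>0$ there is $C=C(k,\delta)$ such that if $q\ge kn$ and $p\ge Cn^{-1/k}$, then $G_{n,p,q}$ contains a rainbow $k$th power of a Hamilton cycle with probability at least $1-\delta$.
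\end{theorem}

We determine the best constant for every $q$, with failure probability $o(1)$ and a polynomially small error term. For $0\le\beta<1$ let
\[
\gamma(\beta)=e\,\beta^{\beta/(1-\beta)},\qquad\gamma(0)=e.
\]
This function decreases from $e$ to $1$.

\begin{theorem}\label{main}
For every $k\ge2$ there is a constant $K_1$ such that the following holds for every fixed $\delta>0$ and every $q=q(n)\ge kn$. Let $\beta=1-kn/q$ and $p^*=\gamma(\beta)(e/n)^{1/k}$.
\begin{enumerate}[(a)]
\item If $p\le p^*+(k-\delta)/n$, then w.h.p. $G_{n,p,q}$ has no rainbow $k$th power of a Hamilton cycle.
\item If $p\ge p^*+K_1\beta n^{-2/k}+n^{-1+\delta}$, then w.h.p. it has one.
\end{enumerate}
\end{theorem}

Thus $p^*$ is a sharp threshold for all $k\ge2$ and $q\ge kn$. If $k=2$, or if $q=kn+O(n^{2/k})$, then $\beta n^{-2/k}=O(1/n)$. In these cases we also get the exponent of the second order term: the threshold is $p^*+n^{-1+o(1)}$.

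The theorem gives new information without colors too. If $q=n^3$ then $\gamma(\beta)=1+O(n^{-2})$, and any given copy is rainbow w.h.p. So the threshold for the square of a Hamilton cycle in $G_{n,p}$ is $\sqrt{e/n}+n^{-1+o(1)}$. This sharpens the estimate $(1+o(1))\sqrt{e/n}$ of \cite{Z}, which we do not use.

The proof works equally well for hypergraphs. Fix $u\ge2$ and $k\ge\max\{2,u-1\}$, and put
\[
d=\binom{k}{u-1},\qquad r=dn,\qquad N=\binom nu .
\]
Let $C_n$ be the $u$-uniform hypergraph on $[n]$ whose edges are the $u$-sets contained in $k+1$ cyclically consecutive vertices. It has $r$ edges. It is the $(k-u+2)$th power of a tight cycle, and for $u=2$ it is the $k$th power of a cycle. Let $G^{(u)}_{n,p,q}$ be the $u$-uniform analogue of $G_{n,p,q}$. For $q\ge r$ put $\beta=1-r/q$ and define $p_0$ by
\begin{equation}\label{p0}
n!\,(q)_r\,(p_0/q)^r=1 .
\end{equation}
The sum $-\sum_{0\le i<r}\log(1-i/q)$ differs from $-\int_0^r\log(1-x/q)\,dx=r\log\gamma(\beta)$ by at most $1+\log r$. So, uniformly in $q$,
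\begin{equation}\label{p0asy}
p_0=\left(1+O\left(\frac{\log n}n\right)\right)\gamma(\beta)\left(\frac en\right)^{1/d}.
\end{equation}

\begin{theorem}\label{general}
There is $K=K(k,u)$ such that the following holds for every fixed $\delta>0$ and every $q=q(n)\ge r$. Let
\[
\e=K\left(\beta n^{-1/d}+\frac{\log n}{n}\right).
\]
If $p\le p_0$, then w.h.p. $G^{(u)}_{n,p,q}$ has no rainbow copy of $C_n$. If $p\ge(1+\e)p_0+n^{1-u+\delta}$, then w.h.p. it has one. In particular, $p_0$ is a sharp threshold.
\end{theorem}

Dudek, English and Frieze \cite{DEF} found the sharp threshold for rainbow tight cycles ($k=u-1$) when $u\ge4$. Theorem \ref{general} adds the case $u=3$ and all higher powers. For uncolored tight cycles and their powers see \cite{DF,NS,CHS}.

Section \ref{proof} proves Theorems \ref{general} and \ref{main}, assuming two counting estimates that are proved in Section \ref{count}. We begin with one round of fragmentation as in \cite{KNP}, in the planted form of Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ}. As Zhukovskii \cite{Z} explains, the fragment left by this round may contain long powers of paths, which a small sprinkling of random edges cannot supply. He deals with this by rearranging the fragments. We instead sprinkle whole powers of paths. We then show that each of them can be traded for a few random edges, because the random graph already contains many such subgraphs.

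\section{Proof of Theorems \ref{main} and \ref{general}}\label{proof}
We may assume that $\delta<1/2$ and that $n$ is large. Let $X=\binom{[n]}u\times[q]$. A subset of $X$ is a hypergraph in which an edge may have several colors. Let $\Omega$ be the set of pairs $\omega=(\sigma,\chi)$, where $\sigma$ is a permutation of $[n]$ and $\chi:E(C_n)\to[q]$ is injective. Put
\[
A(\omega)=\{(\sigma(f),\chi(f)):f\in E(C_n)\}\subseteq X .
\]
Call $Y\subseteq X$ {\em successful} if it contains some $A(\omega)$. With $\rho_0=p_0/q$, equation \eqref{p0} reads $|\Omega|\rho_0^r=1$.

The $n$ rotations of $\omega$ give the same set $A(\omega)$. So for $p\le p_0$ the expected number of rainbow copies is at most $1/n$, which proves the first statement of Theorem \ref{general}.

For the second we use a comparison of Han and Yuan \cite{HY}, based on McDiarmid's coupling \cite{M}:
\begin{equation}\label{compare}
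\Pr\bigl(G^{(u)}_{n,p,q}\text{ has a rainbow }C_n\bigr)\ge\Pr(X_{p/q}\text{ is successful}).
\end{equation}
To see this, pass from one model to the other one $u$-set $f$ at a time. Given the state of all other $u$-sets, either success is certain, or it occurs exactly when $f$ receives a color from some set $D$. It remains to note that $p|D|/q\ge1-(1-p/q)^{|D|}$.

There are now three stages. The first shows that $X_{\rho_1}$, where $\rho_1=(1+\e)\rho_0$, is made successful by a small part of an independent random $A(\omega)$. The second replaces $A(\omega)$ by independent random pieces. The third removes the pieces at the cost of a small increase in density.

\subsection{A small fragment}
Let $t=K\sqrt n$. By Proposition \ref{prop1}, we can choose $K$ so that for any fixed $\omega$ and a uniformly random $\omega'\in\Omega$,
\begin{equation}\label{overlap}
\E\left(\rho_1^{-|A(\omega)\cap A(\omega')|}\,\mathbf 1_{|A(\omega)\cap A(\omega')|>t}\right)\le\frac1n .
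\end{equation}
In the rest of this section, constants may depend on $K$.

\begin{lemma}\label{fragment}
Let $W=X_{\rho_1}$, and let $\omega\in\Omega$ be uniform and independent of $W$. Then w.h.p. there is $F\subseteq A(\omega)$ with $|F|\le t$ such that $W\cup F$ is successful.
\end{lemma}
\begin{proof}
Write $A=A(\omega)$ and $\mu=|\Omega|\rho_1^r$, and let $Z(Y)$ count the $\omega'$ with $A(\omega')\subseteq Y$. For every $Y$ we have $\Pr(W\cup A=Y)=\Pr(W=Y)Z(Y)/\mu$. Hence
\[
\Pr\bigl(Z(W\cup A)\le\mu n^{-1/2}\bigr)\le n^{-1/2}.
\]
By \eqref{overlap}, the expected number of $\omega'$ with $A(\omega')\subseteq W\cup A$ and $|A\cap A(\omega')|>t$ is at most $\mu/n$. So w.h.p. there are at most $\mu n^{-1/2}$ of them. It follows that w.h.p. some $A(\omega')\subseteq W\cup A$ meets $A$ in at most $t$ elements. Take $F=A\cap A(\omega')$.
\end{proof}

\subsection{Random pieces}
For an interval $I$ of integers, let $P_I$ be the hypergraph of $u$-sets $f\subseteq I$ with $\max f-\min f\le k$. Write $P_\ell=P_{[\ell]}$. A {\em piece on $I$} is a pair $(\varphi,\psi)$, where $\varphi:I\to[n]$ is injective and $\psi:E(P_I)\to[q]$ is arbitrary. When we treat a piece as a subset of $X$, we mean the set $\{(\varphi(f),\psi(f)):f\in E(P_I)\}$. Each $\omega\in\Omega$ restricts to a piece $\omega|_I$ on each interval $I\subseteq[n]$.

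Let $L=4kt=O(\sqrt n)$. Given $W$ and a family $\cI$ of intervals, call $\omega$ {\em good} if there is a set $\cJ(\omega)\subseteq\cI$ of disjoint intervals, of total size at most $L$, such that $W\cup\bigcup_{I\in\cJ(\omega)}\omega|_I$ is successful.

\begin{lemma}\label{intervals}
There is a deterministic family $\cI$ of intervals of $[n]$, each of size between $u$ and $L$, such that $\sum_{I\in\cI}|I|\le n\log^4n$, and such that w.h.p. at least half of all $\omega\in\Omega$ are good for $W=X_{\rho_1}$.
\end{lemma}
\begin{proof}
For $1\le g<n$, give the gap between $g$ and $g+1$ a uniform label $U_g\in[0,1]$, independently of everything else. Put $U_0=U_n=0$. Let $\cI$ consist of the intervals $I=[a,b]$ with $u\le|I|\le L$ and $U_{a-1},U_b\le12\log n/|I|$. Then
\[
\E\sum_{I\in\cI}|I|\le\sum_{\ell\le L}\ell\left(n\Bigl(\frac{12\log n}{\ell}\Bigr)^2+\frac{24\log n}\ell\right)=O(n\log^3n),
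\]
so the bound on the total size holds w.h.p.

Take $W,\omega,F$ as in Lemma \ref{fragment}, choosing $F$ as a function of $W$ and $A(\omega)$. Let $S\subseteq E(C_n)$ be the set of edges that $\omega$ maps to $F$. Given $W$ and $A(\omega)$, the law of $S$ is invariant under rotation. So $S\subseteq E(P_n)$ with probability $1-O(t/n)$, and we assume this. Call a gap {\em blocked} if it lies between $\min f$ and $\max f$ for some $f\in S$. At most $kt$ gaps are blocked.

Starting from $[n]$, process intervals as follows. If no inner gap of $I$ is blocked, discard $I$. Otherwise, if at least half of its inner gaps are blocked, keep $I$. In the remaining case, cut $I$ at its unblocked inner gap of least label and process both parts.

The kept intervals are disjoint. Each contains an edge of $S$, and each edge of $S$ lies in one of them. A kept interval $I$ has at least $|I|/4$ blocked gaps, so their total size is at most $L$.

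Condition on $S$. For a fixed interval $I$ with at least $|I|/4$ unblocked inner gaps, the probability that all of their labels exceed $12\log n/|I|$ is at most $n^{-3}$. So w.h.p. whenever an interval $I$ is cut, the label used is at most $12\log n/|I|$. Each end of a kept interval is an end of $[n]$ or was made by cutting a longer interval. Hence all kept intervals belong to $\cI$, and $\omega$ is good.

We can therefore fix labels for which the size bound holds and $\Pr_{W,\omega}(\omega\text{ is good})=1-o(1)$. Markov's inequality completes the proof.
\end{proof}

For each $I\in\cI$ choose $\lceil\log^2n\rceil$ uniformly random pieces on $I$, independently of each other and of $W$. Let $R\subseteq X$ be the union of all these pieces.

\begin{lemma}\label{pieces}
W.h.p. $W\cup R$ is successful.
\end{lemma}
\begin{proof}
Fix $W$ for which at least half of all $\omega$ are good, and fix $\cJ(\omega)$ for each good $\omega$. There are $M_I=(n)_{|I|}q^{|E(P_I)|}$ pieces on $I$. Let $M$ be a common multiple of these numbers, and let $V=\cI\times[M]$. Let each element of $\{I\}\times[M]$ represent a piece on $I$, so that every piece has $M/M_I$ representatives.

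Choose a uniformly random good $\omega$, and for each $I\in\cJ(\omega)$ independently choose a uniformly random representative of $\omega|_I$. This gives a random subset of $V$. All probabilities are rational, so we can regard it as a uniformly random edge of an $n$-bounded hypergraph $\cH$ with repeated edges.

Consider $s\ge1$ elements of $V$, with intervals $I_1,\dots,I_s$. They lie in no edge of $\cH$ unless these intervals are disjoint and $\ell=\sum|I_i|\le L$. In that case put $a=\sum|E(P_{I_i})|\le dL$. The random edge contains the $s$ elements with probability at most
\[
\frac2{(n)_\ell(q)_a}\prod_{i=1}^s\frac{M_{I_i}}M\le\frac{2n^\ell q^a}{(n)_\ell(q)_a}M^{-s}=O(M^{-s}),
\]
because $\ell,a=O(\sqrt n)$ and $q\ge n$. So $\cH$ is $(M/C)$-spread for a constant $C$. By Theorem \ref{spread}, there is $\tau=O(M^{-1}\log n)$ such that w.h.p. $V_\tau$ contains an edge of $\cH$. The pieces represented by this edge make $W$ successful.

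We can generate $V_\tau$ by taking, for each $I$, a Poisson number of independent uniform samples from $\{I\}\times[M]$. The mean is $-M\log(1-\tau)=O(\log n)$, so w.h.p. none of these numbers exceeds $\log^2n$. Hence we can couple so that w.h.p. $R$ contains every piece represented in $V_\tau$.
\end{proof}

\subsection{Trading a piece for random edges}
In this subsection $\rho_0\le\rho\le2\rho_0$, $W=X_\rho$ and $u\le\ell\le L$. Let $B$ be a uniformly random piece on $[\ell]$, independent of $W$, and let $a=|E(P_\ell)|\le d\ell$. By symmetry, $\Pr(z\in B)=a/|X|$ for all $z\in X$. For $Y\subseteq X$ define
\[
\Lambda(Y)=\rho^{-a}\,\Pr(B\subseteq Y),\qquad
\Lambda_z(Y)=\rho^{-(a-1)}\,\Pr(B\setminus\{z\}\subseteq Y\mid z\in B).
\]
Proposition \ref{prop2} shows that for each fixed integer $s\ge1$, uniformly in $\rho,\ell,z$ and $q$,
\begin{equation}\label{moments}
\E\bigl(\Lambda_z(W)^s\bigr)=O(1).
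\end{equation}

\begin{lemma}\label{trade}
Let $\eta=4n^{\delta/2}a/|X|$. For every increasing family $\cE$ of subsets of $X$,
\[
\Pr(X_\rho\cup B\in\cE)\le\Pr(X_{\rho+\eta}\in\cE)+n^{-2}.
\]
\end{lemma}
\begin{proof}
Let $B'$ be an independent copy of $B$. Since $\rho|X|\ge Np_0=\Omega(n^{3/2})$, the case $s=2$ of \eqref{moments} gives
\[
\Delta:=\E\left(\rho^{-|B\cap B'|}\mathbf 1_{B\cap B'\ne\emptyset}\right)\le\sum_{z\in X}\Bigl(\frac a{|X|}\Bigr)^2\rho^{-1}\E\bigl(\Lambda_z(W)^2\bigr)=O\Bigl(\frac{a^2}{\rho|X|}\Bigr)=O(n^{-1/2}).
\]
Now $\Lambda(W)$ is the number of pieces on $[\ell]$ contained in $W$, divided by its mean. So $\E(\Lambda(W)^2)\le1+\Delta$, and Janson's lower tail inequality \cite[Theorem 2.14]{JLR} gives
\begin{equation}\label{janson}
\Pr(\Lambda(W)\le1/2)\le e^{-1/(8\Delta)}.
\end{equation}

Let $Y=W\cup B$. The law of $Y$ has density $\Lambda$ with respect to that of $W$. Conditional on $z\in B$, the law of $Y\setminus\{z\}$ has density $\Lambda_z$ with respect to that of $W\setminus\{z\}$. Order $X$, and write $Y_{<z}$ for the set of elements of $Y$ that precede $z$. Define
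\[
\lambda_z(S)=\E(\Lambda(W)\mid W_{<z}=S),\qquad\lambda'_z(S)=\E(\Lambda_z(W)\mid W_{<z}=S).
\]
These are the densities of $Y_{<z}$, and of $Y_{<z}$ given $z\in B$, with respect to $W_{<z}$. By Bayes' rule,
\[
\Pr(z\in B\mid Y_{<z})=\frac a{|X|}\cdot\frac{\lambda'_z(Y_{<z})}{\lambda_z(Y_{<z})}.
\]
Call $z$ {\em bad} if $\lambda_z(Y_{<z})<1/4$ or $\lambda'_z(Y_{<z})>n^{\delta/2}$. If $z$ is not bad, then $\Pr(z\in Y\mid Y_{<z})\le\rho+\eta$.

Take independent uniform variables $\xi_z\in[0,1]$, and generate $Y$ in order by including $z$ when $\xi_z\le\Pr(z\in Y\mid Y_{<z})$. The set $\{z:\xi_z\le\rho+\eta\}$ is distributed as $X_{\rho+\eta}$, and it contains every element of $Y$ that is not bad. It remains to show that $Y$ has a bad element with probability at most $n^{-2}$.

Let
\[
\theta=\max_z\Pr\bigl(\lambda_z(W_{<z})<1/4\text{ or }\lambda'_z(W_{<z})>n^{\delta/2}\bigr).
\]
If $\lambda_z(W_{<z})<1/4$, then $\Pr(\Lambda(W)\le1/2\mid W_{<z})\ge1/2$ by Markov's inequality. Also $\E(\lambda'_z(W_{<z})^s)=O(1)$ by \eqref{moments} and Jensen's inequality. With \eqref{janson} this gives
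\[
\theta\le2e^{-1/(8\Delta)}+O(n^{-\delta s/2}).
\]
The densities $\Lambda$ and $\Lambda_z$ have bounded second moments. So by the Cauchy--Schwarz inequality, both $\Pr(z\text{ is bad})$ and $\Pr(z\text{ is bad}\mid z\in B)$ are $O(\theta^{1/2})$. The event $z\in W$ is independent of $Y_{<z}$. Hence the expected number of bad elements of $Y$ is
\[
O\bigl((\rho|X|+a)\theta^{1/2}\bigr)=O(n^u\theta^{1/2}).
\]
This is at most $n^{-2}$ if $s=s(u,\delta)$ is large enough.
\end{proof}

\subsection{Completing the proofs}
Let $B_1,\dots,B_m$ be the pieces that make up $R$. Both $m$ and the sum of their sizes are $O(n\log^6n)$. Starting from $\rho=\rho_1$, apply Lemma \ref{trade} to each piece in turn. At the $i$th step, condition on the later pieces and take
\[
\cE=\{Y:Y\cup B_{i+1}\cup\dots\cup B_m\text{ is successful}\}.
\]
The total increase in $q\rho$ is $O(n^{1+\delta/2}N^{-1}\log^6n)\le n^{1-u+\delta}=o(p_0)$, so $\rho$ stays below $2\rho_0$. The total loss in probability is $mn^{-2}=o(1)$. By Lemma \ref{pieces}, $X_{p/q}$ is therefore successful w.h.p. whenever $p\ge(1+\e)p_0+n^{1-u+\delta}$. Theorem \ref{general} follows from \eqref{compare}.

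For Theorem \ref{main} we have $u=2$ and $d=k$, and \eqref{p0asy} gives $p_0=p^*+o(1/n)$. Part (b) follows from Theorem \ref{general} with $\delta/2$ in place of $\delta$.

In part (a), the number of edges has standard deviation $o(n)$. So w.h.p. it is at most
\[
m_0=\lfloor Np_0+(k-\delta/2)n/2\rfloor\sim Np_0 .
\]
Condition on any number of edges not exceeding $m_0$. By \eqref{p0}, and since $r^2=O(N)$, the expected number of rainbow copies is at most
\[
p_0^{-r}\frac{(m_0)_r}{(N)_r}\le\Bigl(\frac{m_0}{Np_0}\Bigr)^r\exp\left\{-\frac{r(r-1)}{2m_0}+O(1)\right\}\le\exp\left\{-\Bigl(\frac\delta2-o(1)\Bigr)\frac{rn}{2Np_0}+O(1)\right\}.
\]
This tends to zero, because $rn/(Np_0)=\Theta(n^{1/k})$. \qed

\section{Powers of cycles and paths}\label{count}
It remains to prove \eqref{overlap} and \eqref{moments}. Two vertices of a hypergraph are {\em adjacent} if some edge contains both. For $\ell>k$, two vertices of $P_\ell$ are adjacent exactly when they differ by at most $k$. Both proofs use the following rigidity property.
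\begin{quote}
(R) If $k+1$ distinct integers differ pairwise by at most $k$, then they form an interval. Given any $k$ of them, at most one integer outside this interval is within distance $k$ of all $k$.
\end{quote}
Indeed, for the interval $\{0,\dots,k\}$, the outside integer must be $k+1$ with $0$ omitted, or $-1$ with $k$ omitted.

\begin{Proposition}\label{prop1}
If $K=K(k,u)$ is sufficiently large, then \eqref{overlap} holds.
\end{Proposition}
\begin{proof}
In this proof, $C$ and all implied constants depend only on $k$ and $u$, and not on $K$. The value of $C$ may change from line to line.

Put $w(s)=\rho_1^{-s}/(q)_s$. Summing over the possible intersections, the left side of \eqref{overlap} is at most $\frac1{n!}\sum_{(S,\pi)}w(|S|)$. Here $S\subseteq E(C_n)$ has more than $t$ edges, and $\pi$ is a permutation of $[n]$ with $\pi(S)\subseteq E(C_n)$.

Obtain $T$ from $S$ by deleting the $O(1)$ edges $f$ for which $f$ or $\pi(f)$ is not in $P_n$. Each pair $(T,\pi)$ arises $O(1)$ times. For $s<r$ we have $w(s+1)/w(s)=1/(\rho_1(q-s))\le r/p_0$. So the left side of \eqref{overlap} is at most
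\begin{equation}\label{sumT}
n^{O(1)}\sum_{T\subseteq E(P_n),\ |T|\ge t/2}\frac{w(|T|)\,\nu(T)}{n!},
\end{equation}
where $\nu(T)$ is the number of permutations $\pi$ with $\pi(T)\subseteq E(P_n)$.

\medskip\noindent{\bf The structure of $T$.} View $T$ as a hypergraph on $[n]$, counting isolated vertices as components. The least vertex of a component is its {\em root}. Let $d_i\le d$ be the number of edges of $T$ with largest vertex $i$. A non-root $i$ is {\em full} if $d_i=d$, and {\em short} otherwise. Let $x$ be the number of roots, and put
\[
y=\sum_{i\text{ short}}(d-d_i),\qquad j=r-|T|=dx+y .
\]
There are at most $y$ short vertices. A full vertex $i$ is adjacent to all of $i-k,\dots,i-1$. As $k\ge2$, it follows that $i-1$ is not a root. So every maximal run of consecutive full vertices comes directly after a short vertex.

We next show that
\begin{equation}\label{nu}
\nu(T)\le x!\,C^y .
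\end{equation}
The {\em shape} of a set of vertices is the restriction of $\pi$ to it, up to translation. Consider a maximal run $a+1,\dots,b$ of full vertices. The set $[a-k+1,\min\{a+k,b\}]$ has $O(1)$ possible shapes, since its other members are adjacent to $a+1$. By (R), each later value $\pi(i)$ with $i\le b$ is determined by the preceding $k+1$ values. So $[a-k+1,b]$ has $O(1)$ possible shapes.

Every edge of $T$ either lies in one of these at most $y$ sets, or is one of the at most $dy$ edges whose largest vertex is short. The shapes of these sets and edges determine the shapes of all components, so there are at most $C^y$ possibilities for the latter. Finally, $\pi$ is determined by these shapes and the order of the leftmost points of the images of the $x$ components. Indeed, each image in turn must start at the first unused position. This proves \eqref{nu}.

\medskip\noindent{\bf The weight of $T$.} Let $h=((q-r+j)_j)^{1/j}/((q)_r)^{1/r}$. The numerator is the geometric mean of the $j$ smallest factors of $(q)_r$, and $(q)_r\ge(q/e)^r$. So
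\begin{equation}\label{h}
h\le1\qquad\text{and}\qquad h\le\frac{e(q-r+j)}q\le e\Bigl(\beta+\frac{x+y}n\Bigr).
\end{equation}
By \eqref{p0} and $n!\ge(n/e)^n$,
\[
\frac{w(|T|)}{n!}=(1+\e)^{-|T|}\rho_0^j\,(q-r+j)_j=(1+\e)^{-|T|}(n!)^{-j/r}h^j\le(1+\e)^{-|T|}\Bigl(\frac en\Bigr)^{x+y/d}h^y .
\]
Combining this with \eqref{nu} and $x!\le en(x/e)^x$, the summand in \eqref{sumT} is at most $en$ times
\begin{equation}\label{term}
(1+\e)^{-|T|}\Bigl(\frac xn\Bigr)^x\bigl(Chn^{-1/d}\bigr)^y .
\end{equation}

\medskip\noindent{\bf Case 1: $x\ge n/2$.} Here $(x/n)^x\le e^{-(n-x)/2}$ and $n-x\ge|T|/d\ge t/(2d)$. So the terms \eqref{term} sum to at most
\[
e^{-t/(8d)}\sum_Te^{-(n-x)/4}(Cn^{-1/d})^y .
\]
The last summand is a product of weights of non-root vertices. Each has weight $e^{-1/4}$, with an extra factor $(Cn^{-1/d})^{d-d_i}$ if it is short.

A component with a given root is specified by listing three things for each of its short vertices $i$, in increasing order:
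\begin{itemize}
\item the distance, at most $k$, from the previous vertex of the component;
\item the edges with largest vertex $i$;
\item the length of the run of full vertices directly after $i$.
\end{itemize}
Summing over these data gives a factor $O(n^{-1/d})$ for each short vertex. The second vertex of a component has $d_i\le1$ if $u=2$, in which case $d=k\ge2$, and it has $d_i=0$ if $u\ge3$. So it is short and its factor is $O(n^{-1/2})$.

The nontrivial components with a given root therefore have total weight $O(n^{-1/2})$. Hence Case 1 contributes at most
\[
e^{-t/(8d)}\bigl(1+O(n^{-1/2})\bigr)^n\le e^{-\sqrt n}
\]
when $K$ is large.

\medskip\noindent{\bf Case 2: $x<n/2$.} Here $(x/n)^x\le2^{-x}$. Also $|T|\ge n/2-y$, so $(1+\e)^{-|T|}\le2^ye^{-\e n/4}$. We have $1\le y\le r$, and \eqref{h} gives
\[
h^y\le\Bigl(e\Bigl(\beta+\frac yn\Bigr)\Bigl(1+\frac xy\Bigr)\Bigr)^y\le\Bigl(4e\Bigl(\beta+\frac yn\Bigr)\Bigr)^ye^{x/4}.
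\]
All vertices before the first short vertex are roots. After each short vertex comes a run of full vertices and then a run of roots, either possibly empty, up to the next short vertex or the end of $[n]$. So $T$ is determined by its short vertices, the edges ending at them, and the lengths of these runs of roots. Since $e^{1/4}<2$, the sum of $(e^{1/4}/2)^x$ over all $T$ with a given $y$ is at most $\sum_{i\le y}\binom niC^i\le(Cn/y)^y$. So the terms \eqref{term} of Case 2 sum to at most
\begin{align*}
e^{-\e n/4}\sum_{y\ge1}\Bigl(Cn^{-1/d}\Bigl(\frac{\beta n}y+1\Bigr)\Bigr)^y
&\le e^{-\e n/4}\sum_{y\ge1}\left(\frac{(2C\beta n^{1-1/d})^y}{y!}+(2Cn^{-1/d})^y\right)\\
&\le\exp\bigl\{2C\beta n^{1-1/d}-\e n/4\bigr\}.
\end{align*}
For $K\ge8C$ this is at most $n^{-K/4}$.

Thus \eqref{sumT} is at most $n^{O(1)}(e^{-\sqrt n}+n^{-K/4})$, which is at most $1/n$ for large $K$.
\end{proof}

\begin{Proposition}\label{prop2}
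If $\rho_0\le\rho\le2\rho_0$ and $u\le\ell\le L$, then \eqref{moments} holds for every fixed $s$.
\end{Proposition}
\begin{proof}
Constants may now depend on $k,u,K$ and $s$. Write $z=(f_0,c)$ and $p=q\rho$. Let $D_f$ be the number of colors that the $u$-set $f$ has in $W$. These are independent $\mathrm{Bin}(q,\rho)$ variables. Averaging over the colors of the piece gives
\[
\Lambda_z(W)=\E_\varphi\prod_{f\in\varphi(P_\ell),\ f\ne f_0}\frac{D_f}p ,
\]
where $\varphi:[\ell]\to[n]$ is a uniformly random injection, conditioned on $f_0$ being an edge of $\varphi(P_\ell)$.

We have $\E(D_f)=p=o(1)$ and $\E(D_f^b)=(1+O(p))p$ for $2\le b\le s$. Also $p\ge(1-o(1))(e/n)^{1/d}$. So with $\kappa=(n/2)^{1/d}$ we have $\E((D_f/p)^b)\le\kappa^{b-1}$ for $1\le b\le s$.

Let $\varphi_1,\dots,\varphi_s$ be independent copies of $\varphi$, and let $Q_i=\varphi_i(P_\ell)$. Let $H_0$ be the single edge $f_0$, and let $H_i=H_{i-1}\cup Q_i$. Then
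\begin{equation}\label{J}
\E(\Lambda_z(W)^s)\le\E(\kappa^J),\qquad\text{where }J=\sum_{i=1}^s\bigl(|E(Q_i)\cap E(H_{i-1})|-1\bigr).
\end{equation}

\medskip\noindent{\bf Exposing the copies.} Condition on the preimages of the vertices of $f_0$ under each $\varphi_i$. Expose the other values of $\varphi_1,\dots,\varphi_s$ in turn, one per {\em step}. For $\varphi_i$, first expose a {\em window} of $\min\{\ell,k+1\}$ consecutive vertices containing $\varphi_i^{-1}(f_0)$. Then expose the two {\em arms}, to the right and left of the window, working outwards.

The {\em predecessors} of an arm vertex are the $k$ vertices next to it in the direction of the window. An arm step completes the $d$ edges formed by its vertex and $u-1$ predecessors. A window step completes at most $d$ edges.

The {\em score} of a step of $\varphi_i$ is the number of completed edges whose image lies in $H_{i-1}$. The scores add up to $J$. A step is {\em new} if the image of its vertex lies outside $V(H_{i-1})$, and {\em old} otherwise. New steps have score $0$. An old step is {\em lone} if its score is $0$, {\em full} if it is an arm step of score $d$, and {\em partial} otherwise. A lone step has at most $s\ell$ possible images. A partial or full step has $O(1)$ possible images, since $H_{i-1}$ has bounded degree.

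The {\em record} of the process states which steps are new and, for each old step, where its image first appeared. It determines all scores. A record with $b$ old steps has probability at most
\[
\frac{n^{s(\ell-u)-b}}{(n-\ell)^{s(\ell-u)}}=O(n^{-b}),
\]
because $\ell=O(\sqrt n)$. By \eqref{J}, it is enough to show that
\begin{equation}\label{records}
\sum_{\text{records}}\ \prod_{\text{old steps}}\frac{\kappa^{\text{score}}}n=O(1).
\end{equation}
Call a full step {\em forced} if, given the earlier steps, no other available image would have made it full.

\begin{claim}
If a record has $m$ lone or partial steps, then all but $O(m+1)$ of its full steps are forced.
\end{claim}

To prove this, let $H=H_s$. All vertices of $P_\ell$ other than the first $k$ and the last $k$ have degree $ud$. Call a vertex of $H$ {\em exceptional} if its degree exceeds $ud$, or if it is among the first $k$ or last $k$ vertices of some $Q_i$. A vertex that is not exceptional has the same incident edges in $H$ as in any $Q_i$ containing it.

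A new step adds one vertex and at most $d$ edges to the union. A full step adds nothing, and any other step adds at most $d$ edges. So $|E(H)|\le d|V(H)|+dm$, that is,
\[
\sum_{v\in V(H)}(\deg_H(v)-ud)\le udm .
\]
At most $2ks$ terms of this sum are negative, and each is at least $-ud$. Hence there are $O(m+1)$ exceptional vertices.

Consider a full step of $\varphi_i$. Let $v_1,\dots,v_k$ be the images of its predecessors, and let $v_0$ be the image of the next vertex beyond them. For all but $O(m+1)$ full steps, none of $v_0,\dots,v_k$ is exceptional. Suppose this is so. As the step is full, $v_k$ lies in some $Q_{i'}$ with $i'<i$. The vertices $v_0,\dots,v_k$ are pairwise adjacent in $Q_i\subseteq H$. As none is exceptional, they all lie in $Q_{i'}$ and are pairwise adjacent there. Any image that makes the step full differs from $v_0,\dots,v_k$ and is adjacent to each of $v_1,\dots,v_k$ in $H$, and hence in $Q_{i'}$. By (R) there is only one such vertex. This proves the claim.

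\medskip\noindent{\bf Summing over records.} The {\em outline} of a record gives the type of each step (new, lone, partial or full). For each lone or partial step it also gives the rank of the image among the possible images, in order of first appearance. A record is determined by its outline and the sequence of choices at its unforced full steps. By the claim, an outline with $m$ lone or partial steps belongs to at most $C^{m+1}$ records.

Charge a factor $C$ to each lone or partial step, and sum over the ranks. The $O(1)$ window steps contribute a bounded factor to \eqref{records}. Each of the at most $2s$ arms contributes at most the total weight of its possible words of types, where the letters have the following weights:
\[
\text{new: }1,\qquad\text{full: }\tfrac12,\qquad\text{partial: }O(n^{-1/d}),\qquad\text{lone: }O(\ell/n).
\]

A full step cannot directly follow a new step in its arm, and a partial step cannot directly follow $k$ new steps. Fix the positions of the lone letters, and cut the word at them. Each resulting segment consists of
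\begin{itemize}
\item a run of full letters;
\item some number of blocks, each made of fewer than $k$ new letters, one partial letter and a run of full letters;
\item new letters up to the end of the segment.
\end{itemize}
Any of the runs may be empty. So the possible contents of a segment have total weight at most $2\sum_{i\ge0}(2k\cdot O(n^{-1/d}))^i\le3$. The total weight for an arm is therefore at most
\[
\sum_{b\ge0}\binom\ell b3^{b+1}\bigl(O(\ell/n)\bigr)^b\le3e^{O(\ell^2/n)}=O(1).
\]
This proves \eqref{records}, and with it the proposition.
\end{proof}

\section{Final thoughts}
Theorem \ref{main} answers both questions of \cite{BF} at once for powers of Hamilton cycles. For the general hypergraphs treated there, the constant probability of failure is unavoidable. Take one part of size $\kappa$ and $r-1$ parts of size $\kappa r$, and let the edges be the transversals. This hypergraph is $r$-uniform, edge transitive and $\kappa$-spread, and at most a $(2/\kappa)^i$ fraction of its edges meet a given edge in $i$ elements. Yet a random set of density $C/\kappa$ misses the small part with probability tending to $e^{-C}$ as $\kappa\to\infty$.

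Two questions about the second order term remain open. When $k=2$ or $q=kn$, we expect that $n^{-1+o(1)}$ can be replaced by $\Theta(1/n)$. When $k\ge3$ and $q-kn$ is much larger than $n^{2/k}$, we have not determined its exponent, and we do not expect the term $\beta n^{-2/k}$ in Theorem \ref{main} to be best possible.

\end{document}
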